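\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mdim}{M.dim}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dzy}{\,\frac{|dz|^2}{y}}

\title{A short proof of Ivrii's theorem\\ on the dimension of quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
O.~Ivrii proved that the maximal Hausdorff dimension of a $k$-quasicircle is
$1+\Sigma^2k^2+\mathcal O(k^{8/3-\varepsilon})$, where $\Sigma^2$ is the universal bound for the
asymptotic variance of the Beurling transform. We give a short proof, which also lowers the error
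to $\mathcal O(k^3)$. The idea is to compare both the variance and the integral means spectrum with
the value of one extremal problem on the unit square. The argument needs no fractal approximation,
martingales or large deviation estimates.
\end{abstract}

\section{Introduction}

A {\em $k$-quasicircle} is a curve $f(\mathbb S^1)$, where $f:\mathbb C\to\mathbb C$ is a
quasiconformal map with $|\overline\partial f|\le k|\partial f|$. We write $D(k)$ for the supremum
of the Hausdorff dimensions of these curves. Becker and Pommerenke \cite{BP} found that $D(k)-1$ is
of order $k^2$, and Smirnov \cite{smirnov} confirmed Astala's conjecture that $D(k)\le 1+k^2$.

To test the sharpness of this bound, Astala, Ivrii, Per\"al\"a and Prause \cite{AIPP} considered
the {\em Beurling transform}
$$
\mathcal S\nu(w)=-\frac1\pi\int_{\D}\frac{\nu(\omega)}{(\omega-w)^2}\,|d\omega|^2,
\qquad w\in\D^*=\{|w|>1\},
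$$
and its maximal {\em asymptotic variance}
$$
\Sigma^2=\sup_{|\nu|\le\chi_\D}\sigma^2(\mathcal S\nu),\qquad
\sigma^2(g)=\limsup_{R\to1^+}\frac1{2\pi|\log(R-1)|}\int_{|w|=R}|g(w)|^2\,|dw|.
$$
They obtained $0.879\le\Sigma^2\le1$, and Hedenmalm \cite{hedenmalm} showed that $\Sigma^2<1$.
Ivrii \cite{ivrii} then established the expansion
$D(k)=1+\Sigma^2k^2+\mathcal O(k^{8/3-\varepsilon})$ for every $\varepsilon>0$, from which it follows
that $D(k)<1+k^2$ for small $k>0$. We prove his theorem in a stronger form:

\begin{theorem}
\label{thm:dim}
As $k\to0$,
$$
D(k)=1+\Sigma^2k^2+\mathcal O(k^3).
$$
\end{theorem}

\subsection{Integral means}

Let $\bSigma_k$ consist of the conformal maps $\varphi(w)=w+\mathcal O(1/|w|)$ of $\D^*$ which
extend $k$-quasiconformally to $\mathbb C$. For $p\in\mathbb C$, put
$$
\beta_\varphi(p)=\limsup_{R\to1^+}\frac{\log\int_{|w|=R}|\varphi'(w)^p|\,|dw|}{|\log(R-1)|},
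\qquad B_k(p)=\sup_{\varphi\in\bSigma_k}\beta_\varphi(p),
$$
with the branch of $\log\varphi'$ that vanishes at infinity. Throughout the paper, $C$ is an
absolute constant whose value may change from one occurrence to the next.

\begin{theorem}
\label{thm:means}
If $0<k\le1/2$ and $0<k|p|\le1/240$, then
$$
\biggl|\frac{B_k(p)}{k^2|p|^2/4}-\Sigma^2\biggr|\le C\bigl(k+k|p|\bigr).
$$
\end{theorem}

\subsection{Passing to dimensions}

As in \cite{ivrii}, three standard results reduce Theorem \ref{thm:dim} to Theorem
\ref{thm:means}. Below, $\Mdim$ is the upper Minkowski dimension.
\begin{enumerate}
\item[(a)] (Astala \cite{astala}) The supremum of $\Mdim\Gamma$ over all $k$-quasicircles $\Gamma$
is also $D(k)$.
\item[(b)] (Smirnov \cite{smirnov}) Up to M\"obius transformations, the $k$-quasicircles are
exactly the curves $\varphi(\mathbb S^1)$ with $\varphi\in\bSigma_\kappa$, where $\kappa=2k/(1+k^2)$.
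\item[(c)] (Pommerenke \cite[Corollary 10.18]{Pomm}) If $\varphi\in\bSigma_\kappa$ and
$d=\Mdim\varphi(\mathbb S^1)$, then $\beta_\varphi(d)=d-1$.
\end{enumerate}
The reference for (c) deals with maps of the unit disk; one applies it to
$z\mapsto1/(\varphi(1/z)-c)$, where $c$ is a point enclosed by the curve.

\begin{proof}[Proof of Theorem \ref{thm:dim}, assuming Theorem \ref{thm:means}]
Since $\kappa^2/4=k^2+\mathcal O(k^4)$, we have $B_\kappa(p)=\Sigma^2k^2p^2+\mathcal O(k^3)$
uniformly for $1\le p\le2$. Take $\varphi\in\bSigma_\kappa$ and let $d\in[1,2]$ be as in (c). Then
$$
d-1\le\Sigma^2k^2d^2+\mathcal O(k^3).
$$
This gives $d=1+\mathcal O(k^2)$, and substituting back, $d-1\le\Sigma^2k^2+\mathcal O(k^3)$.
In the other direction, $|\varphi'|\le1+|\varphi'|^d$ implies $\beta_\varphi(1)\le d-1$, and the
supremum of $\beta_\varphi(1)$ is $B_\kappa(1)=\Sigma^2k^2+\mathcal O(k^3)$. By (a) and (b), the
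supremum of $d$ is $D(k)$.
\end{proof}

\subsection{Outline of the argument}

On the upper half-plane, the derivative of the Beurling transform, multiplied by $2y$, becomes a
scale-invariant operator $T$. For a small parameter $\delta>0$, we maximize the average of $|T\mu|^2$
over the unit square with respect to the measure $y^{\delta-1}|dz|^2$. Call the maximum $A_\delta$.
The proof rests on three observations.
\begin{enumerate}
\item By scaling, $A_\delta$ bounds the average over every square standing on the real line. A
maximizer comes within $C\delta$ of this bound on every such square inside the unit square, since
otherwise we could improve it by inserting a small copy of itself.
\item If $W$ varies slowly in the hyperbolic metric, then $Wy^{-\delta}$ increases down the dyadic
tree, and so is nearly a positive combination of indicator functions of squares. Hence both bounds
pass to averages with respect to $W|dz|^2/y$.
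\item By Hardy's identity, the asymptotic variance and the integral means spectrum are governed by
averages of this kind.
\end{enumerate}
Taking $\delta\asymp k|p|$, we find that $\Sigma^2$ and $B_k(p)/(k^2|p|^2/4)$ are both close to
$A_\delta$.

\subsection{Related work}

The closest work is \cite{ivrii}. We follow it in linearizing the conformal maps and in lifting them
to the half-plane. Lemma \ref{lem:local} is a weighted variant of the locality estimates used in
\cite{AIPP,ivrii}, and Lemma \ref{lem:extremal} takes the place of Ivrii's box lemma. The use of
Hardy's identity in this problem comes from \cite{BP}.

Ivrii proves the box lemma by repeating a coefficient over a grid of boxes on all scales. He then
freezes $|\varphi'|^p$ on each box, away from an exceptional set which he controls with a
sub-Gaussian estimate. This limits the height of the boxes and leads to the exponent
$8/3-\varepsilon$. His second proof \cite{ivrii-mak} combines the box lemma with Bloch martingales
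and has exponent $5/2$. Here, observation 1 replaces the self-similar construction, and
observation 2 replaces the freezing over large boxes together with the exceptional set.

Both observations have models in other subjects. The factor $y^\delta$ is a discount in the sense of
dynamic programming, and observation 1 is an approximate form of Bellman's principle of optimality
\cite{bellman}. Observation 2 uses the same kind of decomposition as the usual proof of the dyadic
Carleson embedding theorem. We do not treat the further results of \cite{ivrii}, which concern the
limit $p\to0$ for fixed $k$ and coefficients with sparse support.

\section{Lifting to the upper half-plane}

We write $z=x+iy$ for a point of the upper half-plane $\HH$, and $M$ for the closed unit ball of
$L^\infty(\HH)$. For bounded $\mu$, define
$$
T\mu(z)=-\frac{4y}{\pi}\int_\HH\frac{\mu(\zeta)}{(\overline\zeta-z)^3}\,|d\zeta|^2 .
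$$
A change of variables gives $T(\mu\circ L)=(T\mu)\circ L$ for every affine automorphism $L$ of $\HH$.
Integrating in polar coordinates around $z$, we see that for $\mu\in M$,
\begin{equation}
\label{eq:far}
|T\mu(z)|\le8y/r\qquad\text{if }\mu(\zeta)=0\text{ whenever }|\overline\zeta-z|<r.
\end{equation}
One can always take $r=y$, so $|T\mu|\le8$.

Given $|\nu|\le\chi_\D$ and $t\in\D$, let $\varphi_t$ be the quasiconformal solution of
$\overline\partial\varphi_t=t\nu\,\partial\varphi_t$ with $\varphi_t(w)=w+\mathcal O(1/|w|)$.
It depends holomorphically on $t$, and $\varphi_t'=1+t\,\mathcal S\nu+\mathcal O(t^2)$ locally
uniformly in $\D^*$, see \cite[Chapter 5]{AIM}. As $\nu$ varies, $\varphi_k$ runs through $\bSigma_k$.
To handle the Beurling transform and the conformal maps together, set
$$
g_0=\mathcal S\nu,\qquad g_k=\frac1k\log\varphi_k'\quad(0<k\le1/2),
\qquad G_k(z)=g_k(e^{-2\pi iz}).
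$$
The {\em lift} of $\nu$ is the function
$$
\mu(\zeta)=-\nu(\omega)\,\overline\omega/\omega,\qquad\omega=e^{-2\pi i\overline\zeta},\quad\zeta\in\HH.
$$
The lifts are precisely the $1$-periodic elements of $M$.

\begin{lemma}
\label{lem:lift}
For $0\le k\le1/2$, we have $|2yG_k'(z)-T\mu(z)|\le16k+o(1)$ as $y\to0$, uniformly in $x$.
\end{lemma}

\begin{proof}
Put $w=e^{-2\pi iz}$ and $s=\overline\zeta-z$, so that $\omega/w=e^{-2\pi is}$. Then
$$
\sum_{n\in\mathbb Z}\frac1{(s+n)^3}=\frac{\pi^3\cos\pi s}{\sin^3\pi s}
=4\pi^3i\,\frac{w\omega(w+\omega)}{(\omega-w)^3},
\qquad|d\zeta|^2=\frac{|d\omega|^2}{4\pi^2|\omega|^2}.
$$
Summing over the periods of $\mu$ gives the first of the following formulas, and the chain rule gives
the second:
$$
T\mu(z)=4iyw\int_\D\frac{(w+\omega)\,\nu(\omega)}{\omega(\omega-w)^3}\,|d\omega|^2,\qquad
2yG_0'(z)=4iyw\int_\D\frac{2\nu(\omega)}{(\omega-w)^3}\,|d\omega|^2 .
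$$
Therefore
$$
|2yG_0'(z)-T\mu(z)|\le4y|w|\int_\D\frac{|d\omega|^2}{|\omega|\,|\omega-w|^2}
=\mathcal O\bigl(y\log(1/y)\bigr),
$$
which settles the case $k=0$.

The function $t\mapsto\varphi_t''(w)/\varphi_t'(w)$ is holomorphic in $\D$, and its Taylor series
begins with $t\,g_0'(w)$. It is bounded by $4/(|w|-1)$, by Bieberbach's inequality $|a_2|\le2$ applied
in the disk of radius $|w|-1$ about $w$. Cauchy's estimates give
$$
|g_k'(w)-g_0'(w)|\le\frac{4(k+k^2+\cdots)}{|w|-1}\le\frac{8k}{|w|-1}.
$$
It remains to multiply by $2y\,|dw/dz|=(2+o(1))(|w|-1)$.
\end{proof}

\section{An extremal problem}

From now on, $0<\delta\le1/2$ and
$$
dm=\delta\,y^{\delta-1}\,|dz|^2 .
$$
A {\em square} will always be a set of the form $Q=[x_0,x_0+\ell]\times(0,\ell]$. The unit square
$Q_0=[0,1]\times(0,1]$ has $m(Q_0)=1$. An affine automorphism of $\HH$ multiplies $m$ by a constant,
so it preserves the averages $\fint_Q\,\cdot\;dm=\frac1{m(Q)}\int_Q\,\cdot\;dm$.

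\subsection{Locality of $T$}

\begin{lemma}
\label{lem:local}
Let $Q$ be a square and let $E$ be either $Q$ or $\HH\setminus Q$. If $\mu_1,\mu_2\in M$ agree on $E$,
then
$$
\int_E\bigl||T\mu_1|^2-|T\mu_2|^2\bigr|\,dm\le C\delta\,m(Q).
$$
\end{lemma}

\begin{proof}
After rescaling, $Q=Q_0$. Let $z\in E$ and $\zeta\in\HH\setminus E$. Exactly one of these points lies
in $Q_0$. Thus either their real parts are separated by $0$ or $1$, or else both real parts lie in
$[0,1]$ and one of the imaginary parts exceeds $1$. In both cases,
$|\overline\zeta-z|\ge\min(|x|,|x-1|)$. As $|\overline\zeta-z|\ge y$ as well,
$$
|\overline\zeta-z|\ge r:=\tfrac12\min(|z|,|z-1|).
$$
By (\ref{eq:far}), $|T\mu_1(z)-T\mu_2(z)|\le16y/r$. If $r>1$, then $z\notin Q_0$, so $\mu_1-\mu_2$ is
supported in $Q_0$ and the definition of $T$ gives the better bound $16y/r^3$. Since
$|T\mu_1|+|T\mu_2|\le16$, $y\le2r$ and $\delta\le1/2$, the integral in the lemma is at most
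$$
C\delta\int_\HH y^\delta\min(r^{-1},r^{-3})\,|dz|^2
\le C\delta\int_\HH\min(r^{-1},r^{-5/2})\,|dz|^2\le C\delta.\qedhere
$$
\end{proof}

\subsection{Maximizers}

Define
$$
A_\delta=\sup_{\mu\in M}\int_{Q_0}|T\mu|^2\,dm .
$$

\begin{lemma}
\label{lem:extremal}
{\em (i)} For every $\mu\in M$ and every square $Q$,
$$
\fint_Q|T\mu|^2\,dm\le A_\delta.
$$

{\em (ii)} There is a $1$-periodic $\mu\in M$ such that for every square $Q\subset Q_0$,
$$
\fint_Q|T\mu|^2\,dm\ge A_\delta-C\delta.
$$
\end{lemma}

\begin{proof}
Part (i) follows from the definition by rescaling.

For (ii), take a maximizing sequence $\mu_n$ which converges weak-$*$ to some $\mu_*\in M$. The kernel
of $T$ is integrable in $\zeta$, so $T\mu_n\to T\mu_*$ pointwise. By bounded convergence, $\mu_*$ is a
maximizer.

Given $Q\subset Q_0$, let $L$ be the affine automorphism of $\HH$ with $L(Q)=Q_0$. Let
$\tilde\mu$ equal $\mu_*\circ L$ on $Q$ and $\mu_*$ off $Q$. The average of $|T(\mu_*\circ L)|^2$ over
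$Q$ is $A_\delta$, so the two cases of Lemma \ref{lem:local} give
\begin{align*}
\int_Q|T\tilde\mu|^2\,dm&\ge A_\delta\,m(Q)-C\delta\,m(Q),\\
\int_{Q_0\setminus Q}|T\tilde\mu|^2\,dm&\ge\int_{Q_0\setminus Q}|T\mu_*|^2\,dm-C\delta\,m(Q).
\end{align*}
By maximality, the left sides add up to at most $\int_{Q_0}|T\mu_*|^2\,dm$. Hence
$$
\fint_Q|T\mu_*|^2\,dm\ge A_\delta-C\delta.
$$
Finally, let $\mu$ be any $1$-periodic element of $M$ which agrees with $\mu_*$ almost everywhere on
$Q_0$. By Lemma \ref{lem:local} with $E=Q$, replacing $\mu_*$ by $\mu$ changes the last average by at
most $C\delta$.
\end{proof}

\section{Variance and integral means}

Let $\Pi=[0,1]\times(0,y_0]$, where $y_0=2^{-j}$ for an integer $j\ge0$. A square is {\em dyadic} if
it stands on a dyadic interval. In this section, we consider functions $F\ge0$ which satisfy
\begin{equation}
\label{eq:ab}
a\le\fint_QF\,dm\le b\qquad\text{for all dyadic squares }Q\subset\Pi.
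\end{equation}

\subsection{Slowly varying weights}

\begin{lemma}
\label{lem:weights}
Assume (\ref{eq:ab}). Let $W>0$ be locally Lipschitz on $\Pi$ and integrable with respect to
$|dz|^2/y$. If $y|\nabla\log W|\le\delta/4$, then
$$
e^{-2\delta}a\int_\Pi W\dzy\;\le\;\int_\Pi WF\dzy\;\le\;e^{2\delta}b\int_\Pi W\dzy .
$$
\end{lemma}

\begin{proof}
Set $v=Wy^{-\delta}$, so that $v\,dm=\delta\,W|dz|^2/y$. For a dyadic square $Q\subset\Pi$ of side
$\ell$, let $z_Q$ be the center of its top side. On the closed upper half of $Q$ we have
$|z-z_Q|\le\ell$ and $|\nabla\log W|\le\delta/(2\ell)$, so $\log W$ differs from $\log W(z_Q)$ by at
most $\delta/2$. This has two consequences. First, if $Q'$ is a child of $Q$, then
$$
v(z_{Q'})\ge2^\delta e^{-\delta/2}\,v(z_Q)\ge v(z_Q).
$$
Second, the step function $\tilde v$ which equals $v(z_Q)$ on the upper half of each $Q$ satisfies
\begin{equation}
\label{eq:step}
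e^{-\delta/2}\,\tilde v\le v\le e^{3\delta/2}\,\tilde v.
\end{equation}

Put $c_Q=v(z_Q)$ if $Q$ has side $y_0$. For the smaller squares, put $c_Q=v(z_Q)-v(z_P)$, where $P$ is
the parent of $Q$. All $c_Q$ are non-negative, and by telescoping, $\tilde v=\sum_Qc_Q\chi_Q$ almost
everywhere in $\Pi$. Multiplying (\ref{eq:ab}) by $c_Q\,m(Q)$ and summing, we get
$$
a\int_\Pi\tilde v\,dm\le\int_\Pi\tilde vF\,dm\le b\int_\Pi\tilde v\,dm .
$$
The lemma now follows from (\ref{eq:step}).
\end{proof}

\subsection{Hardy's identity}

If $U$ is smooth and $1$-periodic on $\HH$, then the second derivative of
$y\mapsto\int_0^1U(x+iy)\,dx$ is $\int_0^1\Delta U\,dx$. Taylor's formula at $y_0$ therefore reads
\begin{equation}
\label{eq:hardy}
\int_0^1U(x+ih)\,dx=\int_h^{y_0}\!\!\int_0^1(y-h)\,\Delta U\,dx\,dy+\mathcal O(1),\qquad0<h<y_0.
\end{equation}
The error is an affine function of $h$. It depends on $U$ and $y_0$, but it will only be compared with
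quantities that tend to infinity as $h\to0$.

\begin{lemma}
\label{lem:growth}
Let $g$ be holomorphic on $\D^*\cup\{\infty\}$ and put $G(z)=g(e^{-2\pi iz})$. Suppose that
$|2yG'|\le20$ on $\Pi$ and that $F=|2yG'|^2$ satisfies (\ref{eq:ab}). Then, for
$0<|\tau|\le\delta/120$, both of the numbers
$$
\sigma^2(g)\qquad\text{and}\qquad
\frac4{|\tau|^2}\,\limsup_{h\to0}\frac{\log\int_0^1|e^{\tau G(x+ih)}|\,dx}{\log(1/h)}
$$
lie in the interval $[a-C\delta,\,b+C\delta]$.
\end{lemma}

\begin{proof}
Since $0\le F\le400$, we may assume that $0\le a\le b\le400$. Let $|\tau|\le\delta/120$, where for now
$\tau=0$ is allowed. Set $u=|e^{\tau G}|$ and
\begin{gather*}
I(h)=\int_0^1u(x+ih)\,dx,\qquad J(h)=\int_h^{y_0}I(y)\,\frac{dy}y,\\
K(h)=\int_h^{y_0}\!\!\int_0^1\Bigl(1-\frac hy\Bigr)\,uF\,dx\,\frac{dy}y .
\end{gather*}
Since $\Delta u=|\tau G'|^2u$, formula (\ref{eq:hardy}) gives
\begin{equation}
\label{eq:IK}
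I(h)=\frac{|\tau|^2}4K(h)+\mathcal O(1).
\end{equation}
By the mean value property, $I(h)\ge|e^{\tau g(\infty)}|>0$, so $J(h)\to\infty$ as $h\to0$. Inserting
$K\le400J$ in (\ref{eq:IK}), we obtain
\begin{equation}
\label{eq:IJ}
I(h)\le\delta^2J(h)\qquad\text{for small }h.
\end{equation}

We claim that
\begin{equation}
\label{eq:KJ}
a-C\delta\le K(h)/J(h)\le b+C\delta\qquad\text{for small }h.
\end{equation}
On $\Pi$ we have $y|\nabla\log u|=|\tau yG'|\le\delta/12$. Therefore the weight
$$
W=u\cdot\min\bigl(1,(y/h)^{\delta/6}\bigr)
$$
satisfies $y|\nabla\log W|\le\delta/4$. For the same reason,
$I(y)\le I(h)\max(y/h,h/y)^{\delta/12}$ when $y\le y_0$, and so
$$
\int_0^h\Bigl(\frac yh\Bigr)^{\delta/6}I(y)\,\frac{dy}y+\int_h^{y_0}\frac hy\,I(y)\,\frac{dy}y
\le\Bigl(\frac{12}\delta+2\Bigr)I(h)\le13\,\delta J(h)
$$
by (\ref{eq:IJ}). As $F\le400$, it follows that
$$
\biggl|\int_\Pi W\dzy-J(h)\biggr|\le C\delta J(h),\qquad
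\biggl|\int_\Pi WF\dzy-K(h)\biggr|\le C\delta J(h).
$$
Lemma \ref{lem:weights} now yields (\ref{eq:KJ}).

\smallskip
\noindent{\em Variance.} Take $\tau=0$. Then $J(h)=\log(y_0/h)$. Since $\Delta|G|^2=F/y^2$, formula
(\ref{eq:hardy}) gives $\int_0^1|G(x+ih)|^2\,dx=K(h)+\mathcal O(1)$. The line $y=h$ corresponds to the
circle of radius $R=e^{2\pi h}$, so $\sigma^2(g)=\limsup_{h\to0}K(h)/J(h)$, and (\ref{eq:KJ}) applies.

\smallskip
\noindent{\em Integral means.} Take $\tau\ne0$. By (\ref{eq:IK}),
$$
\frac{d\log J(h)}{d\log(1/h)}=\frac{I(h)}{J(h)}=\frac{|\tau|^2}4\cdot\frac{K(h)}{J(h)}+o(1).
$$
Integrating and using (\ref{eq:KJ}), we get the desired bounds with $J$ in place of $I$. These two
functions have the same growth exponent. Indeed, $I$ is bounded away from zero, $I\le J$ for small $h$,
and a bound $I(h)=\mathcal O(h^{-s})$ with $s>0$ integrates to $J(h)=\mathcal O(h^{-s})$.
\end{proof}

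\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:means}]
Set $\tau=kp$ and $\delta=120|\tau|\le1/2$. Let $|\nu|\le\chi_\D$ have lift $\mu$, and let $G$ be either
$G_0$ or $G_k$. By Lemma \ref{lem:lift}, we can choose $y_0$ so small that
$|2yG'-T\mu|\le16k+\delta$ on $\Pi$. Since $|T\mu|\le8$, this implies
$$
|2yG'|\le20\qquad\text{and}\qquad\bigl||2yG'|^2-|T\mu|^2\bigr|\le C(k+\delta)\qquad\text{on }\Pi.
$$
By Lemma \ref{lem:extremal}(i), for every $\nu$, the function $F=|2yG'|^2$ satisfies (\ref{eq:ab}) with
$a=0$ and $b=A_\delta+C(k+\delta)$. For the particular $\nu$ whose lift is given by Lemma
\ref{lem:extremal}(ii), we may take $a=A_\delta-C(k+\delta)$ instead.

Apply the first conclusion of Lemma \ref{lem:growth} to $g_0=\mathcal S\nu$, and the second to $g_k$,
for which $e^{\tau g_k}=(\varphi_k')^p$. Taking the supremum over $\nu$ in each case, we obtain
$$
|\Sigma^2-A_\delta|\le C(k+\delta),\qquad
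\biggl|\frac{B_k(p)}{k^2|p|^2/4}-A_\delta\biggr|\le C(k+\delta).
$$
The theorem follows from the triangle inequality.
\end{proof}

\end{document}
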